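# Exact high velocity tails of driven inelastic mixtures

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the high velocity tails of the steady states of the Boltzmann equation for a granular mixture driven by white noise, with or without friction. The number of species, the dimension, the masses and the restitution coefficients are arbitrary, and the collision rate ranges from that of Maxwell molecules to that of hard spheres. We prove that species $\alpha$ has the tail $\exp[-(1+o(1))(|v|/u_\alpha)^b]$, and we give $b$ and every $u_\alpha$ in closed form. A species either receives its tail from the bath or inherits it from another species. In the second case the customary neglect of the gain term gives a wrong constant, and the two cases are separated by explicit mass ratios. For the scalar Maxwell mixture we also obtain the amplitudes and the algebraic prefactors. Finally, we locate the threshold beyond which the Sonine expansion diverges, and show that friction does not ensure its convergence.

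## I. Introduction

A shaken mixture of grains differs from a mixture of molecular gases in two well known ways. Its components settle at different granular temperatures [1], and their velocity distributions are not Maxwellian. The first effect is governed by the low order moments. The second is most pronounced at high velocities, which no finite number of moments can describe.

Marini Bettolo Marconi and Puglisi [2] studied both effects in a binary mixture of scalar Maxwell molecules coupled to a heat bath. They found the two temperatures exactly and approximated the distributions by a Sonine series built on the moments up to order eight. By discarding the gain term of the Boltzmann equation, they argued that the tails are exponential without friction and Gaussian with friction. They concluded that friction makes the Sonine series converge.

For a single species the tails are well studied. Discarding the gain term led van Noije and Ernst [3] to the law $\exp(-A|v|^{3/2})$ for heated hard spheres, and the argument extends to other collision rates [4]. Gamba, Panferov and Villani [5] proved a lower bound of this form. Bobylev, Gamba and Panferov [6] proved, in an integral sense and without identifying $A$, that the exponent is $3/2$ without friction and $2$ with friction. Exact tails are known for driven one component Maxwell gases [7,8].

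Less is known for mixtures. Povzner inequalities have been extended to several inelastic species [9], and transitions at critical masses have been found for an impurity in a cooling Maxwell gas [10]. The closest work is that of Biswas, Prasad and Rajesh [11], on a scalar Maxwell mixture in which only one of two species is driven. For diffusive driving they located the poles of the characteristic functions, and found that the exponential tail of the undriven species is a rescaled copy of that of the driven one. That method needs a constant collision rate.

In the present paper we solve the general problem, which includes hard spheres in any dimension and any number of species, each with its own bath. The difficulty is that the gain term need not be small in a mixture, even when all the species are driven. We use the moment method of [6] and, as in [5], a comparison with the equation without gain. The constants come from a sharp inequality for a collision between unequal masses, together with a sequence of head-on collisions that saturates it.

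Section II defines the model. Section III states the main result and its physical consequences, and Section IV proves it. Section V gives the complete asymptotic forms for the model of [2] and examines the Sonine expansion. Section VI contains our conclusions. The existence and smoothness of the steady states are proved in the Appendix.

## II. Definition of the model

Consider $N$ species with concentrations $x_\alpha>0$, masses $m_\alpha$ and velocities in $\mathbb R^d$, $d\ge1$. When a grain of species $\alpha$ and velocity $v$ meets a grain of species $\beta$ and velocity $w$, the outgoing velocities are

$$v'=v-c_{\alpha\beta}(g\cdot n)n,\qquad w'=w+c_{\beta\alpha}(g\cdot n)n,\qquad c_{\alpha\beta}=\frac{(1+r_{\alpha\beta})m_\beta}{m_\alpha+m_\beta}.\tag{1}$$

Here $g=v-w$, $n$ is a unit vector and $0\le r_{\alpha\beta}=r_{\beta\alpha}<1$. The kinetic energy of the pair decreases strictly unless $g\cdot n=0$. We put $\gamma_{\alpha\beta}=1-c_{\alpha\beta}$, so that $|\gamma_{\alpha\beta}|<1$. Species indices are omitted when no confusion can arise.

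Collisions occur at the rate $\omega_{\alpha\beta}|g|^\lambda$, where $0\le\lambda\le1$, $\omega_{\alpha\beta}>0$ and $x_\alpha\omega_{\alpha\beta}=x_\beta\omega_{\beta\alpha}$. The vector $n$ has a probability density proportional to $h(|g\cdot n|/|g|)$, with $h$ continuous on $[0,1]$ and positive on $(0,1]$. An overbar denotes the average over $n$. Maxwell molecules have $\lambda=0$, and hard spheres have $\lambda=1$ and $h(t)=t$.

Species $\alpha$ is subject to a white noise of strength $D_\alpha\ge0$ and to a friction $\Gamma_\alpha\ge0$. We call it *heated* if $D_\alpha>0$, and we assume that at least one species is heated. The stationary Boltzmann equations are

$$D_\alpha\Delta P_\alpha+\Gamma_\alpha\nabla\cdot(vP_\alpha)-\nu_\alpha P_\alpha+G_\alpha=0 .\tag{2}$$

The collision frequency and the gain term are defined by

$$\nu_\alpha(v)=\sum_\beta\omega_{\alpha\beta}\int|g|^\lambda dP_\beta(w),\qquad 
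\int\varphi\,dG_\alpha=\sum_\beta\omega_{\alpha\beta}\iint|g|^\lambda\,\overline{\varphi(v')}\,dP_\alpha(v)\,dP_\beta(w).$$

A *steady state* is a set of probability measures that solve (2) in the sense of distributions and have finite moments of all orders, as in [6]. Equation (2) may then be tested against any $C^2$ function that grows at most polynomially together with its derivatives. The Appendix shows that a steady state exists for all values of the parameters. We assume neither isotropy nor uniqueness.

With $\omega_\alpha=\sum_\beta\omega_{\alpha\beta}$, the subadditivity of $t^\lambda$ gives

$$\big|\nu_\alpha(v)-\omega_\alpha|v|^\lambda\big|\le C_0,\qquad C_0=0\ \text{ if }\lambda=0.\tag{3}$$

The model of [2] is the special case

$$N=2,\quad d=1,\quad\lambda=0,\quad\omega_{\alpha\beta}=x_\beta/\tau_c,\quad D_\alpha=D/m_\alpha^2,\quad\Gamma_\alpha=\Gamma/m_\alpha .\tag{4}$$

## III. Direct and inherited tails

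We first define an exponent $b$ and the velocities $u^0_\alpha$ that describe the direct action of the baths.

* If every heated species has $\Gamma_\alpha>0$, we put $b=2$. For the heated species we put $u_\alpha^0=(2D_\alpha/\Gamma_\alpha)^{1/2}$.
* Otherwise we put $b=1+\lambda/2$. For the species with $\Gamma_\alpha=0$ we put $u_\alpha^0=(b^2D_\alpha/\omega_\alpha)^{1/(2b)}$.

In both cases $u^0_\alpha=0$ for the remaining species. When $u_\alpha^0>0$, discarding the gain term as in [2–4] predicts the tail $\exp[-(|v|/u_\alpha^0)^b]$.

The coupling between the species is described by the numbers

$$\kappa_{\alpha\beta}=\frac{c_{\alpha\beta}}{(1-|\gamma_{\alpha\beta}|^q)^{1/q}},\qquad q=\frac b{b-1},\tag{5}$$

with $\kappa_{\alpha\beta}=c_{\alpha\beta}$ when $b=1$. Since $q\ge2$,

$$\kappa_{\alpha\beta}^2\le\frac{c_{\alpha\beta}^2}{1-\gamma_{\alpha\beta}^2}=\frac{(1+r_{\alpha\beta})m_\beta}{2m_\alpha+(1-r_{\alpha\beta})m_\beta}<\frac{m_\beta}{m_\alpha}.\tag{6}$$

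We define the *tail velocities* $u_\alpha$ by

$$u_\alpha=F_\alpha(u)\equiv\max\Big\{u_\alpha^0,\ \max_\beta\kappa_{\alpha\beta}u_\beta\Big\}.\tag{7}$$

By (6), $F$ is an order preserving contraction for the norm $\max_\alpha\sqrt{m_\alpha}\,|u_\alpha|$, and the product of the $\kappa$'s around any cycle is less than one. Hence (7) has the unique solution

$$u_\alpha=\max\ \kappa_{\alpha\beta_1}\kappa_{\beta_1\beta_2}\cdots\kappa_{\beta_{j-1}\beta_j}\,u^0_{\beta_j}>0 .\tag{8}$$

The maximum runs over the chains of distinct species that start at $\alpha$, and the trivial chain contributes $u_\alpha^0$.

**Theorem.** *In every steady state, and for every species,*

$$\lim_{R\to\infty}R^{-b}\ln P_\alpha(|v|>R)=-u_\alpha^{-b}.\tag{9}$$

*If all the species are heated, the $P_\alpha$ have smooth densities, and uniformly in the direction of $v$,*

$$\ln P_\alpha(v)=-(1+o(1))\,(|v|/u_\alpha)^b,\qquad|v|\to\infty .\tag{10}$$

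We call a tail *direct* if $u_\alpha=u^0_\alpha$ and *inherited* otherwise. For one species the tail is always direct. The relation found in [11] corresponds to the factor $\kappa=c$ for $d=1$ and $b=1$. Before giving the proof we describe three consequences.

**Equipartition in the tails.** For $b=2$, introduce the tail temperatures $\Theta_\alpha=m_\alpha u_\alpha^2/2$ and the bath temperatures $T_{b\alpha}=m_\alpha(u_\alpha^0)^2/2$. Equation (7) becomes

$$\Theta_\alpha=\max\Big\{T_{b\alpha},\ \max_\beta\frac{(1+r_{\alpha\beta})m_\alpha}{2m_\alpha+(1-r_{\alpha\beta})m_\beta}\,\Theta_\beta\Big\}.\tag{11}$$

The fraction is the temperature ratio found by Martin and Piasecki [12] for an inelastic tracer in an equilibrium gas, and it is less than one. If all the baths have the same temperature $T_b$, it follows that $\Theta_\alpha=T_b$ for every species. Equipartition fails for the mean energies, but it holds exactly for the tail temperatures.

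**Loss of the Gaussian tails.** A single heated species without friction imposes the exponent $1+\lambda/2$ on the whole mixture, including the damped species. This holds however small its concentration is.

**Critical mass ratios.** Take two species without friction and with $\omega_1=\omega_2$, as for spheres of equal diameter. Put $\mu=m_2/m_1<1$ and $r=r_{12}$. By (6) and (8), the species with the larger value of $\sqrt{m_\alpha}\,u_\alpha^0$ has a direct tail.

Suppose first that both species feel the same random force, $D_\alpha=D/m_\alpha^2$. Then $u_\alpha^0\propto m_\alpha^{-1/b}$, so the light species has a direct tail. The heavy species inherits its tail exactly when $\kappa_{12}>\mu^{1/b}$. For Maxwell molecules this means $\mu<r$. For hard spheres $q=3$, and

$$\kappa_{12}^3=\frac{(1+r)^2\mu^2}{3+3(1-r)\mu+(1-r+r^2)\mu^2}.$$

After cancellation of a factor $1+\mu$, the condition $\kappa_{12}^3>\mu^2$ reads

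$$\frac{m_2}{m_1}<\frac{r^2+2r-2}{r^2-r+1}.\tag{12}$$

Thus hard spheres have a transition if and only if $r>\sqrt3-1$. For $r=0.9$ it occurs at $m_2/m_1=61/91$. The threshold is independent of the dimension, of the concentrations and of $r_{11}$ and $r_{22}$.

Suppose instead that $D_1=D_2$. Now it is the light species that can inherit its tail. It does so when $\kappa_{21}>1$, that is when $c_{21}>1$, or $\mu<r$, for every $\lambda$. For hard spheres with $\mu\to0$, discarding the gain term then overestimates the coefficient of $|v|^{3/2}$ by the factor $[(1+r)^3/(1-r^3)]^{1/2}$. This factor is about $5$ for $r=0.9$ and diverges as $r\to1$.

## IV. Velocity distribution functions

We prove the theorem by matching a lower and an upper bound. We write $B(z,a)$ for the ball of center $z$ and radius $a$, and $C$ for constants that may change from line to line.

### A. Lower bound

Define

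$$A_\alpha=\sup_{a>0}\ \limsup_{|z|\to\infty}\ \frac{-\ln P_\alpha(B(z,a))}{|z|^b}\in[0,\infty].$$

We shall show that

$$A_\alpha\le(u^0_\alpha)^{-b},\qquad A_\alpha\le\kappa_{\alpha\beta}^{-b}A_\beta .\tag{13}$$

By (8), these inequalities imply $A_\alpha\le u_\alpha^{-b}$, and hence the lower bound in (9). Throughout, $v_0$ is a fixed point of the support of $P_\alpha$.

*Action of the bath.* We need a mean value inequality. If a smooth function $f\ge0$ satisfies $\Delta f\le k^2f$ in $B(y,\rho)$, then

$$\int_{B(y,\rho)}f\le|B(y,\rho)|\,e^{k\rho}f(y).\tag{14}$$

To see this, let $\bar f(s)$ be the mean of $f$ on the sphere of radius $s$ about $y$. Let $I(s)\le e^{ks}$ be the mean of $e^{ksn_1}$ on the unit sphere, which is a radial solution of $\Delta I=k^2I$. Then $[s^{d-1}(\bar f'I-\bar fI')]'\le0$, and the bracket vanishes at $s=0$. Hence $\bar f/I$ is nonincreasing and $\bar f(s)\le f(y)e^{ks}$, which gives (14).

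Assume $u_\alpha^0>0$, since otherwise the first inequality in (13) is empty. Put $\psi=e^{\Gamma_\alpha|v|^2/4D_\alpha}P_\alpha$. Since $G_\alpha\ge0$, Eqs. (2) and (3) give

$$\Delta\psi\le\chi(|v|)^2\psi,\qquad\chi(s)^2=\frac{\Gamma_\alpha^2s^2}{4D_\alpha^2}+\frac{\omega_\alpha s^\lambda+C_0}{D_\alpha}.\tag{15}$$

For large $s$ we have $\chi(s)\sim\chi_0s^{b-1}$. Here $\chi_0=\Gamma_\alpha/2D_\alpha$ if $b=2$, and $\chi_0=(\omega_\alpha/D_\alpha)^{1/2}$ if $b<2$.

Let $f$ be the convolution of $\psi$ with a smooth probability density that is supported in $B(0,a)$ and positive at the origin. Then $f(v_0)>0$ and $\Delta f\le\chi(|v|+a)^2f$. Fix an integer $J$ and put

$$z_j=v_0+\tfrac jJ(z-v_0),\qquad I_j=\int_{B(z_j,a)}f,\qquad\rho=\tfrac1J|z-v_0|+2a .$$

For each $y\in B(z_j,a)$, the ball $B(y,\rho)$ contains $B(z_{j-1},a)$. Integrating (14) over these $y$ gives

$$I_j\ge(a/\rho)^d\exp\Big[-\rho\,\chi\Big(\tfrac{j+1}J|z|+C\Big)\Big]\,I_{j-1}.$$

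We multiply these inequalities for $j=1,\dots,J$, let $|z|\to\infty$, and then let $J\to\infty$. The exponents form a Riemann sum. Since $I_0>0$ and $I_J\le\psi(B(z,2a))$, we obtain

$$\ln\psi(B(z,2a))\ge-(\chi_0/b+o(1))|z|^b .$$

If $b<2$, then $\psi=P_\alpha$ and $\chi_0/b=(u_\alpha^0)^{-b}$. If $b=2$, returning to $P_\alpha$ adds $\Gamma_\alpha/4D_\alpha$ to $\chi_0/2$, and the sum is $(u_\alpha^0)^{-2}$. This proves the first inequality in (13).

*Action of the collisions.* Test (2) against a cutoff function that is supported in $B(z,a)$ and equals one on $B(z,a/2)$. With $C$ depending on $a$, this gives

$$G_\alpha(B(z,a/2))\le C(1+|z|)\,P_\alpha(B(z,a)).\tag{16}$$

A head-on collision, $n=g/|g|$, produces $v'=\gamma v+cw$. For fixed $|s|<1$ choose

$$v_*=v_0+sz,\qquad w_*=(z-\gamma v_*)/c .$$

Then $\gamma v_*+cw_*=z$, and $v_*-w_*=(v_*-z)/c$ is of order $|z|$.

Let $\delta=a/10$. If $v\in B(v_*,\delta)$, $w\in B(w_*,\delta)$ and $|n-g/|g||<\delta/|g|$, then $|v'-z|<5\delta$. For large $|z|$ these vectors $n$ have probability at least $C^{-1}|z|^{1-d}$. Hence (16) yields

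$$P_\alpha(B(z,a))\ge C^{-1}|z|^{-d}\,P_\alpha(B(v_*,\delta))\,P_\beta(B(w_*,\delta)).$$

We may assume that $A_\beta$ is finite. The choice $s=0$ gives $A_\alpha\le c^{-b}A_\beta$, which settles the case $b=1$ and shows that $A_\alpha$ is finite. For general $s$ we obtain

$$A_\alpha\le|s|^bA_\alpha+\Big(\frac{1-\gamma s}c\Big)^bA_\beta .$$

For $b>1$ take $s=\operatorname{sgn}(\gamma)|\gamma|^{q-1}$, so that $|s|^b=\gamma s=|\gamma|^q$. Then

$$A_\alpha\le(1-|\gamma|^q)^{b-1}c^{-b}A_\beta=\kappa^{-b}A_\beta,$$

and (13) is proved.

### B. Upper bound

*A collision inequality.* Every collision satisfies

$$|v'|^b\le|v|^b+\kappa_{\alpha\beta}^b|w|^b .\tag{17}$$

Indeed, the component of $v'$ along $n$ is $v'_n=\gamma v_n+(c/\kappa)\kappa w_n$, and the vector $(\gamma,c/\kappa)$ has unit $\ell^q$ norm. Hölder's inequality gives $|v_n'|^b\le|v_n|^b+\kappa^b|w_n|^b$. The transverse component $v_\perp$ is unchanged. For $b\le2$ the function $X\mapsto(|v_\perp|^2+X^{2/b})^{b/2}$ has a derivative between $0$ and $1$, and (17) follows.

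Choose $\hat\kappa_{\alpha\beta}$ with $\kappa_{\alpha\beta}<\hat\kappa_{\alpha\beta}<(m_\beta/m_\alpha)^{1/2}$, as (6) allows. We claim that

$$\overline{|v'|^{bk}}\le\epsilon_k\,\big(|v|^b+\hat\kappa_{\alpha\beta}^b|w|^b\big)^k,\qquad\epsilon_k\to0\ \text{ as }k\to\infty.\tag{18}$$

By homogeneity it suffices to consider the compact set where the bracket equals one. If $w\ne0$, Eq. (17) gives $|v'|<1$ for all $n$. If $w=0$, then $|v'|^2=1-(1-\gamma^2)(v\cdot n)^2<1$ for almost all $n$. The uniform averages of $|v'|^{bk}$ over $n$ are therefore continuous functions of $(v,w)$ that decrease to zero. By Dini's theorem they do so uniformly. Since $h$ is bounded, (18) follows.

*The moment equations.* Let $M_\alpha(p)=\int|v|^pdP_\alpha$. For $p=bk\ge2$, Eq. (2) gives

$$\int\nu_\alpha|v|^pdP_\alpha+\Gamma_\alpha pM_\alpha(p)=D_\alpha p(p+d-2)M_\alpha(p-2)+\int|v|^pdG_\alpha.\tag{19}$$

By the lower bound, every $P_\alpha$ has unbounded support. Hölder's inequality then gives, for each $t>0$,

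$$M_\alpha(p-t)/M_\alpha(p)\le M_\alpha(p)^{-t/p}\to0\qquad(p\to\infty).\tag{20}$$

Introduce the positive numbers

$$Y_\alpha(k)=\frac{\omega_\alpha M_\alpha(bk+\lambda)+\Gamma_\alpha\,bk\,M_\alpha(bk)}{k!}.$$

By (3) and (20), the left side of (19) equals $(1+o(1))\,k!\,Y_\alpha(k)$. Moreover, for all $k\ge0$,

$$M_\alpha(bk)+M_\alpha(bk+\lambda)\le C\,k!\,Y_\alpha(k).\tag{21}$$

The diffusion term vanishes for an unheated species. For a heated species we divide it by $k!$ and distinguish two cases.

* If $\Gamma_\alpha=0$, then $2b=2+\lambda$, so that $p-2=b(k-2)+\lambda$. The term equals $(b^2D_\alpha/\omega_\alpha+o(1))\,Y_\alpha(k-2)$.
* If $\Gamma_\alpha>0$, the term is at most $(bD_\alpha/\Gamma_\alpha+o(1))\,[M_\alpha(p-2)/M_\alpha(p-b)]\,Y_\alpha(k-1)$. The ratio of moments equals one if $b=2$, and tends to zero by (20) if $b<2$.

In the gain term we use $|g|^\lambda\le(1+|v|^\lambda)(1+|w|^\lambda)$, expand the bracket in (18), and apply (21). Altogether, for large $k$,

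$$Y_\alpha(k)\le\big[(u_\alpha^0)^{bl}+\delta_k\big]Y_\alpha(k-l)+\delta_k\sum_\beta\sum_{j=0}^kY_\alpha(k-j)\,\hat\kappa_{\alpha\beta}^{bj}\,Y_\beta(j).\tag{22}$$

Here $\delta_k\to0$, while $l=2$ if $\Gamma_\alpha=0$ and $l=1$ otherwise. We use this inequality twice.

*First use: geometric growth.* Put $y_k=\max_\alpha m_\alpha^{bk/2}Y_\alpha(k)$. Since $m_\alpha\hat\kappa_{\alpha\beta}^2<m_\beta$, Eq. (22) gives

$$y_k\le C(y_{k-1}+y_{k-2})+N\delta_k\sum_{j=0}^ky_jy_{k-j}.$$

For large $k$ the terms $j=0$ and $j=k$ can be absorbed in the left side. All the $y_j$ are positive, so after enlarging $C$ we have $y_k\le C\sum_{j=1}^{k-1}y_jy_{k-j}$ for every $k\ge2$. Comparison with the recursion for the Catalan numbers gives $y_k\le(4C)^{k-1}y_1^k$. Thus the numbers

$$\ell_\alpha=\limsup_{k\to\infty}Y_\alpha(k)^{1/(bk)}$$

are finite.

*Second use: the exact rate.* Fix $\alpha$, and take any $U>\max\{u_\alpha^0,\max_\beta\hat\kappa_{\alpha\beta}\ell_\beta\}$. The series $\sum_j(\hat\kappa_{\alpha\beta}/U)^{bj}Y_\beta(j)$ converge. Therefore $X_k=Y_\alpha(k)U^{-bk}$ satisfies

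$$X_k\le\big[(u_\alpha^0/U)^{bl}+o(1)\big]\max_{j\le k}X_j .$$

The bracket is eventually less than one, so the running maximum stops increasing. Hence $X_k$ is bounded and $\ell_\alpha\le U$.

Letting $\hat\kappa\to\kappa$, we find $\ell\le F(\ell)$. Iterating the order preserving contraction $F$ gives $\ell\le u$. By (21),

$$\int e^{(|v|/U)^b}dP_\alpha<\infty\qquad\text{for every }U>u_\alpha.\tag{23}$$

Markov's inequality now completes the proof of (9).

### C. Pointwise behavior

Let all the species be heated. The Appendix shows that each $P_\alpha$ has a smooth density, with all derivatives bounded.

Apply (14) and (15) to $\psi$ in the ball $B(v,a)$, with $a\le1$. For large $|v|$ this gives

$$P_\alpha(v)\ge C_a^{-1}e^{-Ca|v|}\,P_\alpha(B(v,a)),$$

where $C$ is independent of $a$. Since $b\ge1$ and $a$ is arbitrarily small, the bound $A_\alpha\le u_\alpha^{-b}$ gives the lower half of (10).

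For the upper half, fix an integer $L$. Take a bounded kernel supported in the unit ball, with integral one and with vanishing moments of orders $1,\dots,L-1$. Averaging $P_\alpha$ against this kernel on a scale $\rho\le1$ and using Taylor's formula, we obtain

$$P_\alpha(v)\le C_L(\rho^{-d}I+\rho^L),\qquad I=P_\alpha(B(v,1)).$$

The choice $\rho=I^{1/(L+d)}$ gives $P_\alpha(v)\le2C_LI^{L/(L+d)}$. We bound $I$ by (9), let $|v|\to\infty$, and then let $L\to\infty$. The theorem is proved.

## V. The scalar Maxwell mixture and the Sonine expansion

For the model (4), the bound (23) leads to complete asymptotic forms. As in [2] we take the $P_\alpha$ to be even, so that it suffices to let $v\to+\infty$. The symbol $\sim$ means that the ratio of the two sides tends to one.

Let $W_\alpha$ be the velocity of a grain just after a collision. Its law is $\tau_cG_\alpha$. With $\tilde P_\alpha(s)=\int e^{sv}dP_\alpha$, we have

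$$\Phi_\alpha(s)\equiv\langle e^{sW_\alpha}\rangle=\sum_\beta x_\beta\,\tilde P_\alpha(\gamma_{\alpha\beta}s)\,\tilde P_\beta(c_{\alpha\beta}s).$$

By Eq. (A2) with $\Lambda=1/\tau_c$, the law $P_\alpha$ is that of $W_\alpha$ after it has evolved in the bath for an exponential time of mean $\tau_c$.

### A. Bath with friction

Let $T_b=D/\Gamma$, $\sigma_\alpha^2=T_b/m_\alpha$ and $\eta_\alpha=m_\alpha/(\Gamma\tau_c)$. We shall show that

$$P_\alpha(v)\sim K_\alpha\Big(\frac{\sigma_\alpha}{|v|}\Big)^{\eta_\alpha}\frac{e^{-v^2/2\sigma_\alpha^2}}{\sqrt{2\pi}\,\sigma_\alpha},\qquad K_\alpha=\eta_\alpha\int_0^\infty z^{\eta_\alpha-1}e^{-z^2/2}\,\Phi_\alpha(z/\sigma_\alpha)\,dz<\infty.\tag{24}$$

Use units in which $\sigma_\alpha=1$. By (11) and (23), $\tilde P_\beta(s)\le C_\epsilon\exp[(1+\epsilon)\sigma_\beta^2s^2/2]$ for every $\epsilon>0$. Moreover

$$\gamma_{\alpha\beta}^2+c_{\alpha\beta}^2\,m_\alpha/m_\beta=1-(1-r_{\alpha\beta})c_{\alpha\beta}<1 .$$

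Therefore $e^{-z^2/2}\Phi_\alpha(z)\le Ce^{-\delta z^2}$ for some $\delta>0$.

In terms of $y=e^{-\Gamma_\alpha t}$, the Ornstein–Uhlenbeck propagator gives

$$P_\alpha(v)=\eta\int_0^1\frac{y^{\eta-1}\,dy}{\sqrt{2\pi(1-y^2)}}\Big\langle\exp\Big[-\frac{(v-yW)^2}{2(1-y^2)}\Big]\Big\rangle .$$

We use the identity $(v-yW)^2-(W-yv)^2=(1-y^2)(v^2-W^2)$ and set $z=yv$. This gives

$$\sqrt{2\pi}\,v^\eta e^{v^2/2}P_\alpha(v)=\eta\int_0^v\frac{z^{\eta-1}\,dz}{\sqrt{1-z^2/v^2}}\Big\langle\exp\Big[\frac{W^2}2-\frac{(W-z)^2}{2(1-z^2/v^2)}\Big]\Big\rangle .$$

As $v\to\infty$, the average increases to $e^{-z^2/2}\Phi_\alpha(z)$. The range $z>v/2$ thus contributes $O(v^\eta e^{-\delta v^2/4})$. Dominated convergence on the range $z<v/2$ proves (24).

For unequal masses the exponents $\eta_\alpha$ differ, so no rescaling of the velocities can superpose the two distributions. This proves the absence of data collapse observed in [2].

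### B. Bath without friction

Now $u_\alpha^0=\sqrt{D\tau_c}/m_\alpha$, and

$$P_\alpha(v)=\frac1{2u_\alpha^0}\big\langle e^{-|v-W_\alpha|/u_\alpha^0}\big\rangle .\tag{25}$$

Let $\mu=m_2/m_1\le1$ and $r=r_{12}$. If $c_{\alpha\beta}u_\beta<u_\alpha^0$ for both values of $\beta$, then $\Phi_\alpha(1/u_\alpha^0)$ is finite by (23). By Section III, this condition always holds for the light species, and it holds for the heavy one when $\mu>r$. In these cases dominated convergence in (25) gives

$$P_\alpha(v)\sim K'_\alpha e^{-|v|/u_\alpha^0},\qquad K'_\alpha=\frac{\Phi_\alpha(1/u_\alpha^0)}{2u_\alpha^0}.\tag{26}$$

The right side is also an upper bound for all $v$.

For $\mu\le r$ we have $u_1=c_{12}u_2^0=(1+r)\sqrt{D\tau_c}/(m_1+m_2)$, and

$$P_1(v)\sim H\,e^{-|v|/u_1}\times\begin{cases}\big[1-(u_1^0/u_1)^2\big]^{-1},&\mu<r,\\[2pt] |v|/2u_1,&\mu=r,\end{cases}\qquad H=\frac{x_2K'_2}{c_{12}}\,\tilde P_1\Big(\frac{\gamma_{12}}{u_1}\Big).\tag{27}$$

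To prove this, note that the unlike collisions contribute to the law of $W_1$ the density

$$\frac{x_2}{c_{12}}\int P_2\Big(\frac{w-\gamma_{12}v}{c_{12}}\Big)dP_1(v).$$

By (26) and dominated convergence, this density is bounded by $He^{-w/u_1}$ and is asymptotic to it. We insert it in (25). For $\mu<r$, dominated convergence gives the first line of (27). For $\mu=r$, the range $0<w<v$ gives the second line, and the rest is $O(e^{-v/u_1})$.

The like collisions contribute a measure whose Laplace transform is finite beyond $1/u_1$. Their share of (25) is therefore $o(e^{-v/u_1})$ for $\mu<r$ and $O(e^{-v/u_1})$ for $\mu=r$, which is negligible in both cases.

Expanding the transforms expresses the amplitudes in (24), (26) and (27) as convergent series of nonnegative terms in the even moments. These moments follow from the recursion of [2].

### C. Convergence of the Sonine expansion

We return to arbitrary $N$, $d$ and $\lambda$, and consider an isotropic steady state with all species heated. Let $T_\alpha=m_\alpha\langle|v|^2\rangle/d$, and let $f_\alpha$ be the density of $\xi=v\sqrt{m_\alpha/2T_\alpha}$. Its Sonine series is

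$$\pi^{-d/2}e^{-\xi^2}\sum_na_nS_n(\xi^2),\qquad a_n=\frac{\langle S_n\rangle}{\mathcal N_n}.$$

Here $S_n=L_n^{(d/2-1)}$ is a Laguerre polynomial, and $\mathcal N_n=S_n(0)$ is of order $n^{d/2-1}$. Overpopulated tails are known to spoil this expansion [13,14]. The theorem locates the threshold:

* If $b=2$ and $T_\alpha>\Theta_\alpha/2$, the series converges to $f_\alpha$ in $L^2(e^{\xi^2}d\xi)$.
* If $b=2$ and $T_\alpha<\Theta_\alpha/2$, then $\limsup|a_n|^{1/n}=\Theta_\alpha/T_\alpha-1>1$.
* If $b<2$, then $\limsup|a_n|^{1/n}=\infty$.

In the last two cases the series diverges even at $\xi=0$.

The first statement follows from the completeness of the Laguerre polynomials, because (10) gives $\int f_\alpha^2e^{\xi^2}d\xi<\infty$. For the other two, the generating function of these polynomials gives the identity of formal power series

$$\sum_n\mathcal N_na_nz^n=(1-z)^{-d/2}\,\Psi\Big(\frac z{z-1}\Big),\qquad\Psi(t)=\sum_k\langle\xi^{2k}\rangle\frac{t^k}{k!}.\tag{28}$$

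If $b<2$, then $\Psi$ has zero radius of convergence by (9). So has the left side of (28), since the change of variable is invertible near the origin.

If $b=2$, then $\Psi(t)=\langle e^{t\xi^2}\rangle$ is analytic for $\operatorname{Re}t<t_0=T_\alpha/\Theta_\alpha$, and it is singular at $t_0$ by Pringsheim's theorem. For $t_0<1/2$ put $\rho=t_0/(1-t_0)<1$. The map $z\mapsto z/(z-1)$ sends the disk $|z|<\rho$ into that half plane, and it sends $-\rho$ to $t_0$. The radius of convergence of (28) is thus exactly $\rho$, as claimed.

As an example, take the mixture with friction simulated in [2]. It has $m_1=1$, $m_2=1/2$, $x_1=x_2=1/2$, all $r_{\alpha\beta}=1/2$ and $\Gamma\tau_c=1/8$. The equations for the second moments are

$$13T_1-4T_2=4T_b,\qquad19T_2-4T_1=8T_b ,$$

so that $T_1=\frac{36}{77}T_b$ and $T_2=\frac{40}{77}T_b$. The Sonine series of the light species converges. That of the heavy species diverges, with $\limsup|a_n|^{1/n}=41/36$. This is compatible with the good fit of a low order truncation reported in [2], but it shows that friction alone does not give convergence.

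## VI. Discussion and conclusions

We have reduced the high velocity behavior of a driven inelastic mixture to the finite system (7), which is solved by (8). The result holds for every steady state, from Maxwell molecules to hard spheres, and it requires neither weak inelasticity nor an assumed form of the distributions.

The proof also shows how an inherited tail can be produced. For Maxwell molecules without friction, one collision with a fast partner suffices. For $b>1$, the lower bound corresponds to a sequence of head-on collisions in which the speed grows by the factor $|\gamma|^{1-q}$ at each step. The upper bound, which rests on (17), shows that no other history is exponentially more probable. This explains why $\kappa_{\alpha\beta}$ does not depend on the dimension or on the angular law.

Two questions remain open. Outside the model (4) we have determined the leading term of $\ln P_\alpha$, but not the prefactors. We have also not estimated the velocity at which an inherited tail sets in, which would be needed for a comparison with experiments.

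## Appendix

### Existence

Let $L_\alpha=D_\alpha\Delta+\Gamma_\alpha\nabla\cdot(v\,\cdot)$ and $Q_\alpha=G_\alpha-\nu_\alpha P_\alpha$. Replace $|g|^\lambda$ by $B_R=\min(|g|,R)^\lambda$, with $R\ge1$, and call the resulting collision term $Q_\alpha^R$. For $\Lambda\ge1+R^\lambda\max_\alpha\omega_\alpha$, consider the map

$$P_\alpha\mapsto P_\alpha^+=(\Lambda-L_\alpha)^{-1}(\Lambda P_\alpha+Q^R_\alpha).$$

It preserves isotropic probability measures and is weakly continuous. Its fixed points solve the truncated equations.

For $s\ge0$ put $Z_s=\sum_\alpha x_\alpha\int(m_\alpha|v|^2)^sdP_\alpha$. Write $E=m_\alpha|v|^2$ and $E_*=m_\beta|w|^2$. For integers $s\ge1$, the symmetry of $x_\alpha\omega_{\alpha\beta}$ gives

$$\Lambda Z_s^+\le\Lambda Z_s+\mathcal Q_s+C'_sZ_{s-1}^+,\qquad\mathcal Q_s=\frac12\sum_{\alpha,\beta}x_\alpha\omega_{\alpha\beta}\iint B_R\,\Xi_s\,dP_\alpha dP_\beta,$$

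where $\Xi_s=\overline{E'^s+E_*'^s}-E^s-E_*^s$. We need the following estimate of Povzner type (compare [5,9]), with constants independent of $R$:

$$\mathcal Q_s\le-\delta_sZ_s+C_s,\qquad0<\delta_s\le1.\tag{A1}$$

For $s\ge2$, the constant $C_s$ is allowed to depend on a bound for $Z_1$.

For $s=1$, the function $\Xi_1$ is a negative multiple of $|g|^2$. We keep only the like collisions, and use $B_R|g|^2\ge|g|^2-1$ and the vanishing of the mean velocities. This gives (A1).

For $s\ge2$, the function $\Xi_s$ is continuous and homogeneous in $(v,w)$. It is strictly negative when exactly one of the two velocities vanishes, because energy is lost. Hence $\Xi_s\le-\delta(E^s+E_*^s)$ whenever $E/E_*$ is small enough or large enough. In that region $B_R\ge1$ outside a bounded set. In the complementary region $E$ and $E_*$ are comparable. Therefore, everywhere,

$$B_R\,\Xi_s\le-\delta(E^s+E_*^s)+C+C(EE_*)^{s/2+1/4}.$$

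Hölder's inequality gives $Z_{s/2+1/4}^2\le Z_1^{2-t}Z_s^{t}$, with $t=(s-3/2)/(s-1)<1$. Young's inequality then yields (A1).

Put $\bar Z_0=1$, and choose $\bar Z_s$ successively so that $\delta_s\bar Z_s\ge C_s+C'_s\bar Z_{s-1}$. Consider the set of isotropic states with $Z_s\le\bar Z_s$ for all integers $s$. It is nonempty, convex and weakly compact, and induction on $s$ shows that the map sends it into itself. The Schauder–Tychonoff theorem gives a fixed point. The moment bounds do not depend on $R$, so a weak limit point as $R\to\infty$ is a steady state of (2).

### Smoothness

The bootstrap below is similar to that of [5]. For every $\Lambda>0$, Eq. (2) can be written as

$$P_\alpha=\int_0^\infty e^{-\Lambda t}\,e^{tL_\alpha}(\Lambda P_\alpha+Q_\alpha)\,dt .\tag{A2}$$

The operator $e^{tL_\alpha}$ contracts the velocities by $e^{-\Gamma_\alpha t}$. It then convolves with a Gaussian of variance $D_\alpha(1-e^{-2\Gamma_\alpha t})/\Gamma_\alpha$, which is read as $2D_\alpha t$ if $\Gamma_\alpha=0$.

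Let $\mathcal X_k$ be the space of distributions whose derivatives up to order $k$ are measures with all absolute moments finite. Every $P_\alpha$ belongs to $\mathcal X_0$. The collision term is bilinear, maps $\mathcal X_0\times\mathcal X_0$ into $\mathcal X_0$, and commutes with a common translation of its two arguments. It therefore obeys the Leibniz rule, and $Q_\alpha\in\mathcal X_k$ whenever all the $P_\beta$ belong to $\mathcal X_k$.

If $D_\alpha>0$, one further derivative can be placed on the Gaussian. Thus $e^{tL_\alpha}$ maps $\mathcal X_k$ into $\mathcal X_{k+1}$, with a bound $Ct^{-1/2}e^{(k\Gamma_\alpha+1)t}$ for each polynomial weight. Taking $\Lambda>k\Gamma_\alpha+1$ in (A2) gives $P_\alpha\in\mathcal X_{k+1}$. When all the species are heated, induction on $k$ and the Sobolev embedding show that each $P_\alpha$ is smooth, with all derivatives bounded.
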